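\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
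\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\epsilon}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bom}{{\bm\omega}}

\begin{document}

\title{Ennola duality for tensor products\\ via a free commutative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letellier and Rodriguez-Villegas found polynomials $\Tau_\bmu(u,q)$ that interpolate between the multiplicities in tensor products of unipotent characters of $\GL_n(\F_q)$ and of $\GU_n(\F_q)$. Using quiver varieties, they showed that the coefficients are non-negative integers. We give a short algebraic proof of their theorem. The interpolation comes from one change in the order of summation. Positivity holds because the Cauchy function is the character of an explicit commutative algebra, and this algebra is free. The same summation also gives their cohomological formula for generic multiplicities, for both groups and all types at once.
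\end{abstract}

\tableofcontents

\section{Introduction}

Put $G=\GL_n(\overline{\F}_q)$. Let $F_1:G\to G$ raise each entry to the power $q$, and let $F_{-1}(g)={}^tF_1(g)^{-1}$. The groups of fixed points are
$$G^{F_1}=\GL_n(\F_q),\qquad G^{F_{-1}}=\GU_n(\F_q).$$
By Ennola duality, the substitution $q\mapsto -q$ relates the two character tables. It does not relate the multiplicities in tensor products. For $n=4$, the cube of the Steinberg character contains the trivial character $q^3+2q+1$ times for the first group and $q^3+1$ times for the second. Letellier and Rodriguez-Villegas \cite{LRV} showed that a second variable restores the duality; in this example both numbers come from $q^3+q+uq+u$. Our purpose is to give a simpler proof of their results.

Fix $k\geq1$ and put $\bS_n=(S_n)^k$. For a $k$-tuple $\bmu=(\mu^1,\dots,\mu^k)$ of partitions of $n$, let $U_\bmu(q)$ be the multiplicity of the trivial character in the product of the corresponding unipotent characters of $\GL_n(\F_q)$. Let $V_\bmu(q)$ be the same multiplicity after a generic twist by linear characters (\S\ref{chars}). Primes will denote the analogues for $\GU_n(\F_q)$. With the notation of \S\ref{comb}, put
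\begin{gather*}
\Omega=\sum_\lambda\frac{\tilde H_\lambda(\x_1;q)\cdots\tilde H_\lambda(\x_k;q)}{a_\lambda(q)},\qquad \Psi=(q-1)\Log\Omega,\\
\Exp(u\Psi)=1+u\sum_{\bmu}\Tau_\bmu(u,q)\,s_\bmu,\qquad d_\bmu=n^2(k-2)-\sum_{i,j}(\mu^i_j)^2+2 .
\end{gather*}
The main result of \cite{LRV} is the following.

\begin{theorem}\label{main}
(i) We have $U_\bmu(q)=\Tau_\bmu(1,q)$ and $U'_\bmu(q)=(-1)^{d_\bmu/2}\,\Tau_\bmu(-1,-q)$.

(ii) We have $V_\bmu(q)=\Tau_\bmu(0,q)$ and $V'_\bmu(q)=(-1)^{d_\bmu/2}\,\Tau_\bmu(0,-q)$.

(iii) There are finite-dimensional graded $\bS_m$-modules $\bM_m=\bigoplus_{j\geq0}\bM_m^j$, for $m\ge1$, whose graded Frobenius characteristics add up to $\Psi$. For $\lambda=(1^{r_1},2^{r_2},\dots)$ put $\mathbf N_\lambda=\prod_m(\bS_m)^{r_m}\rtimes S_{r_m}$ and $\bM_\lambda=\bigotimes_m\bM_m^{\otimes r_m}$. Then
$$\Tau_\bmu(u,q)=\sum_{\lambda\vdash n}\sum_j\left\langle\mathrm{Ind}_{\mathbf N_\lambda}^{\bS_n}\bM^j_\lambda,\chi^\bmu\right\rangle u^{\ell(\lambda)-1}q^j .$$
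In particular $\Tau_\bmu$ is a polynomial with non-negative integer coefficients.

(iv) The degree of $\Tau_\bmu$ in $u$ is at most $n-1$, and the coefficient of $u^{n-1}$ is the Kronecker coefficient $\langle\chi^{\mu^1}\cdots\chi^{\mu^k},1\rangle_{S_n}$.
\end{theorem}

In \cite{LRV} the exponent in (i) and (ii) is printed as $d_\bmu/2+n$. The case $n=1$ shows that the term $n$ must be omitted.

The modules of \cite{LRV} come from a generic quiver variety $\cQ$ of dimension
$$D=n^2(k-2)-kn+2,$$
whose cohomology carries an action of $\bS_n\times\langle\iota\rangle$, with $\iota$ an involution. We also reprove their theorem about these modules. Types and the traces $c_\bom,c'_\bom$ are defined in \S\ref{chars}.

\begin{theorem}\label{geom}
Put $\bH^j=H_c^{2j+D}(\cQ)\otimes\sgn$. The multiplicities for generic $k$-tuples of irreducible characters of any type $\bom$ are
$$V_\bom(q)=(-1)^{r(\bom)}\sum_jc_\bom(\bH^j)\,q^j,\qquad V'_\bom(q)=(-1)^{r(\bom)+n(\bom^*)}\sum_jc'_\bom(\bH^j)\,q^j .$$
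Moreover $\bH^j\simeq\bM^j_n$ as $\bS_n$-modules, and $\iota$ acts on $\bH^j$ by $(-1)^{j+D/2}$.
\end{theorem}

The deep part of Theorem \ref{main} is the Schur positivity of $\Psi$. In \cite{L2,LRV} it rests on the method by which Hausel, Letellier and Rodriguez-Villegas proved Kac's positivity conjecture \cite{HLRV2}. That method needs quiver varieties, purity, a Weyl group action obtained from hyperk\"ahler geometry, and Fourier transforms on Lie algebras. Our proof of Theorem \ref{main} uses none of these. Besides the character tables of the two groups and basic facts on symmetric functions, it quotes only the character of the Garsia--Procesi modules (Theorem \ref{GP}).

Theorem \ref{geom} is a statement about cohomology, and for it we use the same general facts from geometry as \cite{LRV}. Its proof is one point count in the manner of \cite{HLRV2}. The case of $\GL_n(\F_q)$ is proved along with the unitary case, and no reduction from one type to another is needed.

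Several of the ideas have earlier sources. The summation in \S\ref{ennola} is a form of M\"obius inversion over Levi subgroups, as in \cite[\S4]{HLRV1}; see \cite{Nam} for other reductive groups. That positivity should follow from the freeness of a shuffle algebra is the idea of Kontsevich--Soibelman \cite{KS} and Efimov \cite{Ef}. We prove freeness by Hopf's classical argument, applied to a vertex coproduct of the kind used in \cite{Da,DM}. The filtration in \S\ref{character} goes back to Feigin--Stoyanovsky \cite{FS}, and Lemma \ref{K} is close to Kato's results \cite{Kato}.

The closest algebras are those of Jindal--Negu\c t \cite{JN} and Muthiah--Weekes \cite{MW}, which are attached to quivers and related to Coulomb branches. Our generators resemble their monopole operators. Jindal and Negu\c t use a similar filtration and prove supercommutativity at $\hbar=0$; they reach Kac polynomials through cohomological integrality. Muthiah and Weekes identify a Hilbert series with Hua's formula. Our algebra has vector variables in place of the legs of the quiver, and the resulting action of $(\GL_N)^k$ is what gives Schur positivity. Powers of the Steinberg character are related to zonotopal algebras in \cite{LRV2}.

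\section{Preliminaries}

\subsection{Combinatorics}\label{comb}

{\bf Symmetric functions}
\medskip

We follow \cite{Mac}. A partition $\lambda$ has dual $\lambda^*$, length $\ell(\lambda)$ and multiplicities $m_i$, and $n(\lambda)=\sum_j\binom{\lambda_j^*}{2}$. Put
$$b_\lambda(t)=\prod_i\prod_{j=1}^{m_i}(1-t^j),\qquad a_\lambda(q)=q^{|\lambda|+2n(\lambda)}\,b_\lambda(q^{-1}).$$
The transformed Hall--Littlewood function is $\tilde H_\lambda(\x;q)=\sum_\nu q^{n(\lambda)}K_{\nu\lambda}(q^{-1})s_\nu(\x)$. At $q=1$ it equals $h_\lambda$.

\begin{theorem}[Garsia--Procesi \cite{GP}, Bergeron--Garsia \cite{BG}]\label{GP}
Let $\lambda\vdash n$. Split $z_1,\dots,z_n$ into sets of sizes $\lambda^*_1,\lambda_2^*,\dots$ in all possible ways, and form the product of the Vandermonde determinants of these sets. The span $\mathcal D_\lambda$ of these products and all their partial derivatives is a graded $S_n$-module with Frobenius characteristic $\tilde H_\lambda(\x;q)$.
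\end{theorem}

We work with series $f=\sum_nf_n$, where $f_n$ is symmetric of degree $n$ in each of $k$ alphabets $\x_1,\dots,\x_k$, with coefficients in $\mathbb Q(q)[u]$. We write $s_\bmu=\prod_is_{\mu^i}(\x_i)$, and $\chi^\bmu$ for the corresponding character of $\bS_n$. For $w\in\bS_n$, let $p_w$ be the product of power sums given by its cycle type, and put $f_w=\langle f_n,p_w\rangle$. If $f_n$ is the Frobenius characteristic of a module, $f_w$ is the trace of $w$.

Let $\psi_d$ raise all variables, including $q$ and $u$, to the power $d$. For $f_0=0$ put $\Exp f=\exp\sum_{d\geq1}\psi_d(f)/d$. The inverse of $\Exp$ is $\Log$.

\bigskip
\noindent{\bf Set partitions}
\medskip

The group $\bS_n$ acts on the array $I=\{1,\dots,k\}\times\{1,\dots,n\}$, preserving its $k$ rows. A non-empty subset of $I$ is \emph{balanced} if it has equally many elements in each row. Let $\Pi$ be the set of partitions of $I$ into balanced blocks, and $\Pi^w$ the subset fixed by $w$. We write $|\pi|$ for the number of blocks of $\pi$. For $\pi\in\Pi^w$ put
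$$f_{w,\pi}=\prod_B\psi_d\big(f_{w^d|B}\big).$$
Here $B$ runs over representatives of the $w$-orbits of blocks, and $d$ is the length of the orbit of $B$.

\begin{lemma}\label{exp}
We have $(\Exp f)_w=\sum_{\pi\in\Pi^w}f_{w,\pi}$. More generally, for $\pi\in\Pi^w$, $(\Exp f)_{w,\pi}$ is the sum of $f_{w,\pi'}$ over the $\pi'\in\Pi^w$ that refine $\pi$.
\end{lemma}

\begin{proof}
By the exponential formula, $1+\sum_{n\ge1}|\bS_n|^{-1}\sum_{w,\pi}f_{w,\pi}\,p_w$ is the exponential of the same sum over the pairs $(w,\pi)$ for which $w$ permutes the blocks transitively. Let $n=dm$. There are $|\bS_n|/|\bS_m|$ such pairs with $d$ blocks, a marked block $B$, and a prescribed value of $w^d|B$ in $\bS_m$. So the transitive pairs with these $d$ and $m$ contribute $\psi_d(f_m)/d$. This proves the first assertion. For the second, apply the first to one block $B$ in each orbit: a $w$-stable refinement is a choice of a $w^d$-stable partition of each such $B$.
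\end{proof}

\subsection{The characters of $\GL_n(\F_q)$ and $\GU_n(\F_q)$}\label{chars}

Let $\ep=\pm1$ and $F=F_\ep$, so that $F$ acts on eigenvalues by $\xi\mapsto\xi^{\ep q}$.

\bigskip
\noindent{\bf Conjugacy classes and Deligne--Lusztig characters}
\medskip

The class of $g\in G^F$ is determined by the Jordan types $\lambda(\xi)$ of its eigenvalues $\xi$. Every function $\xi\mapsto\lambda(\xi)$ of total size $n$ that is constant on $F$-orbits occurs. In the products below, $\xi$ runs over representatives of the $F$-orbits of eigenvalues and $d$ is the length of the orbit of $\xi$. By \cite[IV.2]{Mac} and \cite{Wall},
\begin{equation}\label{cent}
|C_{G^F}(g)|=\ep^n\prod_\xi a_{\lambda(\xi)}\big((\ep q)^d\big).
\end{equation}
For $w\in S_n$, let $T_w$ be an $F$-stable maximal torus of type $w$. We identify $T_w^F$ with the group of maps $t:\{1,\dots,n\}\to\overline\F_q^{\,*}$ such that $t(wj)=t(j)^{\ep q}$. The Deligne--Lusztig character attached to a character $\theta$ of $T_w^F$ is
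\begin{equation}\label{DL}
R_w(\theta)(g)=\sum_t\theta(t)\prod_\xi\left\langle\tilde H_{\lambda(\xi)}\big(\x;(\ep q)^d\big),\,p_{w^d|t^{-1}(\xi)}\right\rangle,
\end{equation}
where $t\in T_w^F$ has the same eigenvalues as $g$, with multiplicities. This is the character formula \cite[Theorem 4.2]{DL}, with the Green functions given by Green polynomials \cite[III.7]{Mac}. For $\ep=-1$ their values are due to \cite{HS,Kaw}.

\bigskip
\noindent{\bf Irreducible characters}
\medskip

A \emph{type} $\omega$ is a finite multiset of pairs $(d_j,\omega^j)$, each a positive integer and a non-zero partition, with $\sum_jd_j|\omega^j|=n$. Put
$$r(\omega)=n+\sum_j|\omega^j|,\qquad n(\omega^*)=\sum_jd_j\,n\big((\omega^{j})^*\big),\qquad S_\omega=\prod_j(S_{|\omega^j|})^{d_j}\subset S_n .$$
Let $M_\omega=\bigotimes_jM_{\omega^j}^{\otimes d_j}$, where $M_\mu$ affords $\chi^\mu$. Let $v_\omega\in S_n$ permute each group of $d_j$ factors of $S_\omega$ cyclically, and let it act likewise on $M_\omega$.

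By Lusztig--Srinivasan \cite{LS}, with the sign from \cite[Theorem 4.3]{TV}, every irreducible character of $G^F$ has the form
\begin{equation}\label{irr}
\cX=(-1)^{r(\omega)}\ep^{\binom n2+n(\omega^*)}\frac1{|S_\omega|}\sum_{w\in S_\omega v_\omega}\Tr(w\,|\,M_\omega)\,R_w(\theta).
\end{equation}
Here $\omega$ is the type of $\cX$, and $\theta$ is a linear character of $L^F$ for an $F$-stable Levi subgroup $L$. The Weyl group of $L$ is $S_\omega$, with $F$ acting through $v_\omega$, and the tori $T_w$ are taken in $L$. The unipotent character indexed by $\mu$ has $L=G$, $\theta=1$ and $\omega=(1,\mu)$.

A $k$-tuple $(\cX_i)$ with data $(L_i,\theta_i)$ is \emph{generic} \cite[Definition 4.2.2]{HLRV1} if the following holds. Let $M$ be an $F$-stable Levi subgroup with centre $Z_M$, and let $g_i\in G^F$ satisfy $Z_M\subset g_iL_ig_i^{-1}$. Then $\prod_i{}^{g_i}\theta_i$ is trivial on $Z_M^F$ if and only if $M=G$. For a generic tuple of type $\bom=(\omega_1,\dots,\omega_k)$, the multiplicity $\langle\cX_1\cdots\cX_k,1\rangle$ is written $V_\bom(q)$ if $\ep=1$ and $V_\bom'(q)$ if $\ep=-1$. The case $\omega_i=(1,\mu^i)$ gives $V_\bmu$ and $V'_\bmu$.

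We define $S_\bom$, $M_\bom$, $v_\bom$ as products over $i$, and $r(\bom)$, $n(\bom^*)$ as sums. For an $\bS_n\times\langle\iota\rangle$-module $E$, let $c_\bom(E)$ and $c'_\bom(E)$ be the traces of $v_\bom$ and $v_\bom\iota$ on $\mathrm{Hom}_{S_\bom}(M_\bom,E)$. The traces on $M_\bom$ are real, so
\begin{equation}\label{c}
c_\bom(E)=\frac1{|S_\bom|}\sum_{w\in S_\bom v_\bom}\Tr(w\,|\,M_\bom)\Tr(w\,|\,E).
\end{equation}
To compare signs we will use
\begin{equation}\label{signs}
D/2=k\tbinom n2-n^2+1,\qquad d_\bmu/2=D/2-n(\bmu^*).
\end{equation}

\section{Ennola duality for multiplicities}\label{ennola}

Let $w\in\bS_n$, and let $\theta=\prod_i\theta_i$ be a character of $\bT^F$, where $\bT=\prod_iT_{w_i}$. We view the elements of $\bT$ as functions on $I$. For $\pi\in\Pi^w$, the functions constant on the blocks of $\pi$ form an $F$-stable subtorus $\bT_\pi$.

\begin{proposition}\label{key}
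We have
$$\frac1{|G^F|}\sum_{g\in G^F}\prod_{i=1}^kR_{w_i}(\theta_i)(g)=\ep^n\sum_{\pi\in\Pi^w}(\Log\Omega)_{w,\pi}(\ep q)\sum_{t\in\bT_\pi^F}\theta(t).$$
\end{proposition}

\begin{proof}
Write the left side as a sum over classes, insert \eqref{cent} and \eqref{DL}, and fix $t=(t_1,\dots,t_k)\in\bT^F$. It occurs only if all the $t_i$ have the same eigenvalues, that is, if the partition $\pi(t)$ of $I$ into fibres of $t$ lies in $\Pi$. The remaining sum is over a partition $\lambda(\xi)$ for each orbit of eigenvalues. By the definition of $\Omega$, the coefficient of $\theta(t)$ is therefore $\ep^n\Omega_{w,\pi(t)}(\ep q)$.

By Lemma \ref{exp}, $\Omega_{w,\pi(t)}$ is the sum of $(\Log\Omega)_{w,\pi}$ over the $\pi\in\Pi^w$ with $t\in\bT_\pi$. If $\pi(t)\notin\Pi$, there is no such $\pi$. Now exchange the sums over $t$ and $\pi$.
\end{proof}

Each orbit of $d$ blocks contributes a factor $q^d-\ep^d=\ep^d((\ep q)^d-1)$ to $|\bT_\pi^F|$. Since $\Psi=(q-1)\Log\Omega$, the proposition becomes
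\begin{equation}\label{mult}
\Big\langle\prod_iR_{w_i}(\theta_i),1\Big\rangle=\sum_{\pi\in\Pi^w,\ \theta|\bT_\pi^F=1}\ep^{n+|\pi|}\,\Psi_{w,\pi}(\ep q).
\end{equation}

\begin{corollary}\label{unip}
Theorem \ref{main}(i) holds.
\end{corollary}

\begin{proof}
For $\theta=1$ every $\pi$ contributes to \eqref{mult}. As $(u\Psi)_{w,\pi}=u^{|\pi|}\Psi_{w,\pi}$, Lemma \ref{exp} shows that the sum is the value of $\ep^n\Exp(u\Psi)_w$ at $(\ep,\ep q)$. Average against $\chi^\bmu(w)$ and use \eqref{irr}. The multiplicity is
$$\ep^{k\binom n2+n(\bmu^*)+n+1}\,\Tau_\bmu(\ep,\ep q),$$
and the sign is $\ep^{d_\bmu/2}$ by \eqref{signs}.
\end{proof}

\begin{corollary}\label{gen}
For a generic tuple of type $\bom$,
$$\langle\cX_1\cdots\cX_k,1\rangle=(-1)^{r(\bom)}\ep^{D/2+n(\bom^*)}\frac1{|S_\bom|}\sum_{w\in S_\bom v_\bom}\Tr(w\,|\,M_\bom)\,\Psi_w(\ep q).$$
In particular Theorem \ref{main}(ii) holds.
\end{corollary}

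\begin{proof}
Let $T_{w_i}\subset L_i$ and $\pi\in\Pi^w$. The $k$ projections $\bT_\pi\to G$ are embeddings that commute with $F$. They are conjugate under $G$, because the blocks are balanced. The image of each is the centre of its centralizer, which is a Levi subgroup. By Lang's theorem they are therefore conjugate under $G^F$. So genericity says that $\theta$ is trivial on $\bT_\pi^F$ if and only if $|\pi|=1$.

Thus \eqref{mult} equals $\ep^{n+1}\Psi_w(\ep q)$, and \eqref{irr} and \eqref{signs} give the formula. For $\bom=\bmu$, the number $r(\bom)$ is even and the average over $w$ is $\langle\Psi,s_\bmu\rangle(\ep q)=\Tau_\bmu(0,\ep q)$.
\end{proof}

\section{Algebraic interpretation of the Cauchy function}\label{alg}

\subsection{A shuffle algebra}

Fix $N\geq1$. A \emph{point} is a tuple $P=(y,v^1,\dots,v^k)$ with $y\in\C$ and $v^i\in\C^N$. Put $\Delta_n=\prod_{a<b\le n}(y_a-y_b)$. Let $\cS_n$ be the space of symmetric functions of $n$ points $P_1,\dots,P_n$ that are linear in each vector $v_a^i$, with coefficients in $\C[y_1,\dots,y_n,\Delta_n^{-1}]$. Then $\cS=\bigoplus_{n\ge0}\cS_n$ is a commutative associative algebra for the product
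$$(f*g)(P_1,\dots,P_{r+s})=\sum_{|J|=r}f(P_a:a\in J)\,g(P_a:a\notin J)\qquad(f\in\cS_r,\ g\in\cS_s).$$

Consider the polynomials in $r$ pairs $(y_a,v_a)\in\C\times\C^N$ that are linear in each $v_a$ and alternating in the pairs. Dividing them by $\Delta_r$ gives a space $\cW_r$ of symmetric functions. It is spanned by the quotients
\begin{equation}\label{det}
\det\big(y_a^{m_c}\phi_c(v_a)\big)_{1\leq a,c\leq r}\big/\Delta_r,
\end{equation}
where $m_c\geq0$ and the $\phi_c$ are coordinate functions. It is stable under multiplication by symmetric polynomials in the $y_a$. Put
$$\cG_r=\Delta_r^2\;\cW_r(v^1)\cdots\cW_r(v^k)\subset\cS_r .$$
Here a product of spaces means the span of the ordinary products of their elements, and all factors share the variables $y_a$. We define $\cA=\bigoplus_n\cA_n$ to be the subalgebra of $(\cS,*)$ generated by the $\cG_r$.

\emph{Degree} will mean total degree in the $y_a$; it may be negative. The group $(\GL_N)^k$ acts on $\cA$, the coordinates of $v^i$ spanning the natural representation of the $i$-th factor. We write $\ch$ for the character of a graded representation, with degree $e$ counted by $q^{-e}$. In this section each alphabet has $N$ letters, and rational functions are expanded in powers of $q^{-1}$.

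\begin{theorem}\label{A}
(1) We have $\ch\cA_n=q^n\,\Omega_n$.

(2) The algebra $\cA$ is a free commutative algebra.
\end{theorem}

\subsection{The character of $\cA$}\label{character}

A \emph{curve} is a polynomial map $\gamma$ from $\C$ to $\C^N$, or to $(\C^N)^k$ when there are $k$ sets of vectors. We write $f[\gamma]$ for the result of substituting $v_a=\gamma(y_a)$ in $f$. If $f$ is the quotient \eqref{det}, then $f[\gamma]$ is a symmetric polynomial. Its value at the origin is a non-zero constant times the Wronskian at $0$ of the $r$ polynomials $y^{m_c}\phi_c(\gamma(y))$.

Let $\lambda\vdash n$ have length $\ell$. Put $\cW_\lambda=\prod_j\cW_{\lambda_j^*}$, where the $j$-th factor depends on the first $\lambda^*_j$ pairs $(y_a,v_a)$. Its elements are homogeneous of degree $\lambda_a$ in $v_a$. They are invariant under the stabilizer $S(\lambda)$ of $(\lambda_1,\dots,\lambda_\ell)$ in $S_\ell$. The ring
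$$\Lambda_\lambda=\C[y_1,\dots,y_\ell]^{S(\lambda)}$$
is generated by the power sums of the sets $\{y_1,\dots,y_{\lambda^*_j}\}$, so $\cW_\lambda$ is a $\Lambda_\lambda$-module.

Now consider functions $f$ of $\ell$ points that are homogeneous polynomials of degree $\lambda_a$ in each $v_a^i$, with coefficients in $\C(y_1,\dots,y_\ell)$. Let $K_\lambda$ be the span of those which are $S(\lambda)$-invariant, homogeneous in $y$, and such that $f[\gamma]$ is a polynomial for every curve $\gamma$.

\begin{lemma}\label{K}
We have $K_\lambda=\cW_\lambda(v^1)\cdots\cW_\lambda(v^k)$ and
$$\ch K_\lambda=\tilde H_\lambda(\x_1;q)\cdots\tilde H_\lambda(\x_k;q)\big/b_\lambda(q^{-1}).$$
\end{lemma}

\begin{proof}
For $e\in\cW_\lambda$, let $\bar e(\gamma)$ be the value of $e[\gamma]$ at the origin. It is a form of degree $n$ in the derivatives of $\gamma$ at $0$. Identify such forms with the $S_n$-coinvariants of $(\C^{N*})^{\otimes n}\otimes\C[z_1,\dots,z_n]$ by
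$$\phi_1\otimes\cdots\otimes\phi_n\otimes z_1^{j_1}\cdots z_n^{j_n}\longmapsto\prod_c(\phi_c\circ\gamma)^{(j_c)}(0).$$
A Wronskian corresponds to a Vandermonde determinant in the $z_c$. Multiplying $\phi_c\circ\gamma$ by $y$ corresponds to applying $\partial/\partial z_c$. Hence the image of $e\mapsto\bar e$ is the space of coinvariants of $(\C^{N*})^{\otimes n}\otimes\mathcal D_\lambda$, and degree $-j$ in $y$ goes to degree $j$ in $z$.

Choose homogeneous weight vectors $e_1,\dots,e_m\in\cW_\lambda$ whose images form a basis of this image. By Theorem \ref{GP} and Schur--Weyl duality, their span has character $\tilde H_\lambda(\x;q)$. In particular $m=h_\lambda(1,\dots,1)$, which is the dimension of the space of forms of degree $\lambda_a$ in each $v_a$.

As the $\bar e_s$ are linearly independent, there are curves $\gamma_1,\dots,\gamma_m$ for which the polynomial matrix $(e_s[\gamma_t])$ is invertible at the origin. So the $e_s$ are independent over $\C(y_1,\dots,y_\ell)$. By the dimension count, every homogeneous $f\in K_\lambda$ is uniquely a sum
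$$f=\sum c_{s_1\dots s_k}(y)\,e_{s_1}(v^1)\cdots e_{s_k}(v^k),$$
and the coefficients are homogeneous rational functions. Evaluate on the curves $(\gamma_{t_1},\dots,\gamma_{t_k})$ and invert the $k$-th tensor power of the matrix. This shows that the coefficients are regular at the origin. Being homogeneous, they are polynomials, and by uniqueness they lie in $\Lambda_\lambda$.

Thus $K_\lambda\subset\prod_i\cW_\lambda(v^i)$, and the reverse inclusion is clear. The products of the $e_s$ form a basis of $K_\lambda$ over $\Lambda_\lambda$, whose character is $1/b_\lambda(q^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
For $g\in\cG_r$, the polynomial $g[\gamma]$ is divisible by $\Delta_r^2$. So for $f=g_1*\cdots*g_m\in\cA_n$ with $g_j\in\cG_{r_j}$, the function $f[\gamma]$ is a symmetric polynomial. Specialize its first $\lambda_1$ variables to $y_1$, the next $\lambda_2$ to $y_2$, and so on. The terms in which some $g_j$ receives two equal variables vanish. The result is therefore $f_\lambda[\gamma]$, where
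\begin{equation}\label{flambda}
f_\lambda=\lambda_1!\cdots\lambda_\ell!\sum_{J_1,\dots,J_m}\ \prod_jg_j(P_a:a\in J_j).
\end{equation}
The sum is over subsets $J_j\subset\{1,\dots,\ell\}$ of sizes $r_j$ that cover each $a$ exactly $\lambda_a$ times. A curve can take any values at distinct $y_a$. Hence $f_\lambda$ is determined by $f$, and $f\mapsto f_\lambda$ is a well-defined linear map on $\cA_n$. It preserves degrees and weights, and $f_{(1^n)}=f$.

Order partitions lexicographically, and put
$$\delta_\lambda=\prod_j\Delta_{\lambda^*_j}=\prod_{a<b}(y_a-y_b)^{\lambda_b},$$
which has degree $n(\lambda)$. We claim that
\begin{equation}\label{gr}
\{f_\lambda:\ f\in\cA_n,\ f_\mu=0\text{ for all }\mu>\lambda\}=\delta_\lambda^2K_\lambda .
\end{equation}

Take a homogeneous $f$ as on the left, a curve $\gamma$ and an index $a$. Specialize only the first $a$ groups of variables in $f[\gamma]$, and let $z$ be one of the remaining variables. The result vanishes at $z=y_a$, because $(\lambda_1,\dots,\lambda_{a-1},\lambda_a+1,1,\dots,1)$ rearranges to a partition greater than $\lambda$. Its derivative in $z$ also vanishes there: by symmetry, it is $1/(\lambda_a+1)$ times the derivative in $y_a$ of that zero specialization. So the result is divisible by $(z-y_a)^2$ for each such $z$. It follows that $f_\lambda[\gamma]$ is divisible by $\prod_{b>a}(y_a-y_b)^{2\lambda_b}$ for every $a$, hence by $\delta_\lambda^2$. As $f_\lambda$ and $\delta_\lambda^2$ are $S(\lambda)$-invariant, $f_\lambda/\delta_\lambda^2\in K_\lambda$.

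Conversely, by Lemma \ref{K}, the space $\delta_\lambda^2K_\lambda$ is spanned by the products $\prod_jg_j(P_1,\dots,P_{\lambda^*_j})$ with $g_j\in\cG_{\lambda_j^*}$. Let $f$ be the $*$-product of these $g_j$. If sets $J_j$ of sizes $\lambda_j^*$ cover each $a$ exactly $\mu_a$ times, then
$$\mu_1+\cdots+\mu_a\leq\sum_j\min(a,\lambda_j^*)=\lambda_1+\cdots+\lambda_a .$$
Equality for all $a$ forces $J_j=\{1,\dots,\lambda_j^*\}$. By \eqref{flambda}, $f_\mu=0$ for $\mu>\lambda$, and $f_\lambda$ is a non-zero multiple of the given product. This proves \eqref{gr}.

So $\cA_n$ has a filtration with quotients $\delta_\lambda^2K_\lambda$, for $\lambda\vdash n$. By Lemma \ref{K},
$$\ch\cA_n=\sum_{\lambda\vdash n}\frac{\prod_i\tilde H_\lambda(\x_i;q)}{q^{2n(\lambda)}\,b_\lambda(q^{-1})}=q^n\,\Omega_n.\qedhere$$
\end{proof}

\subsection{Freeness}

Put $\cA_+=\bigoplus_{n>0}\cA_n$ and $\cI=\cA_+/(\cA_+*\cA_+)$.

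\begin{proof}[Proof of Theorem \ref{A}(2)]
Write $P+z$ for the point $P$ with $y$ replaced by $y+z$. For $f\in\cS_n$ and $0\le r\le n$, expand
$$f(P_1+z,\dots,P_r+z,P_{r+1},\dots,P_n)$$
as a Laurent series in $z^{-1}$. Its coefficients lie in $\cS_r\otimes\cS_{n-r}$. Summing over $r$ defines
$$\nabla:\cS\longrightarrow(\cS\otimes\cS)((z^{-1})).$$
This is an algebra homomorphism, since a subset of a disjoint union is a pair of subsets.

For $f\in\cG_n$ the coefficients lie in $\cG_r\otimes\cG_{n-r}$, where $\cG_0=\C$. Indeed $f$ is a sum of products of $\Delta_n^{2-k}$ with $k$ alternating polynomials. After the shift these polynomials still alternate in each of the two groups of points. The factor $\Delta_n$ becomes the product of the two smaller Vandermonde determinants and $\prod_{a\le r<b}(y_a+z-y_b)$. Any integer power of the last factor expands with coefficients that are polynomials symmetric in each group. Therefore $\nabla$ maps $\cA$ to $(\cA\otimes\cA)((z^{-1}))$.

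Let $\xi$ be a linear form on $\cI_r$, viewed as a form on $\cA$ that vanishes on $\cA_n$ for $n\neq r$. Let $\partial_\xi f$ be the coefficient of $z^0$ in $(\xi\otimes1)\nabla f$. The form $\xi$ kills $1$ and $\cA_+*\cA_+$, and the component of $\nabla f$ in $\cA_0\otimes\cA$ is $1\otimes f$. It follows that $\partial_\xi$ is a derivation of $\cA$. It kills $\cA_n$ for $n<r$. It equals $\xi$ on $\cA_r$, because $f(P_1+z,\dots,P_r+z)$ is a polynomial in $z$ with constant term $f$.

Lift a basis of each $\cI_n$ to $\cA_n$. The lifts $e_\alpha$ generate $\cA$. Suppose they satisfy a non-zero polynomial relation $R$, and take one of least total degree. Among the variables occurring in $R$, choose $e_\alpha\in\cA_r$ with $r$ largest, and let $\xi$ be the dual basis vector. Then $\partial_\xi e_\beta=\delta_{\alpha\beta}$ for every $e_\beta$ occurring in $R$. Applying $\partial_\xi$ shows that $\partial R/\partial e_\alpha$ is a non-zero relation of smaller degree, a contradiction.
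\end{proof}

\section{Proof of Theorem \ref{main}}

Parts (i) and (ii) are Corollaries \ref{unip} and \ref{gen}. To prove (iii), take $N\geq n$. By Theorem \ref{A} we have $\sum_nq^n\Omega_n=\Exp(\ch\cI)$. Multiplying the $n$-th term of a series by $q^n$ commutes with $\Exp$, so
$$\ch\cI_n=q^n\,\Psi_n/(q-1).$$

Consider on $\cS_n$ the operators $Y=y_1+\cdots+y_n$ and $\partial=\sum_a\partial/\partial y_a$. Both are derivations for $*$ and preserve every $\cG_r$, so they act on $\cI_n$. They satisfy $[\partial,Y]=n$, and $\partial$ is locally nilpotent because degrees in $\cI_n$ are bounded below. If $\partial^mf\neq0$ and $\partial^{m+1}f=0$, then $\partial^{m+1}Yf=(m+1)n\,\partial^mf\neq0$. Thus $Y$ is injective on $\cI_n$, and
$$\ch(\cI_n/Y\cI_n)=(1-q^{-1})\ch\cI_n=q^{n-1}\Psi_n .$$
Define $\bM_n^j$ to be the subspace of $\cI_n/Y\cI_n$ of degree $1-n-j$ and of weight $(1^n,0^{N-n})$ for each factor $\GL_N$. It is a finite-dimensional $\bS_n$-module, and it vanishes for large $j$. By Schur--Weyl duality, $\bM_n=\bigoplus_{j\in\mathbb Z}\bM_n^j$ has graded Frobenius characteristic $\Psi_n$.

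For a balanced set $B$ with $m$ elements in each row, let $\bM_B$ be a copy of $\bM_m$. If $\pi\in\Pi^w$, the graded trace of $w$ on $\bigotimes_{B\in\pi}\bM_B$ is $\Psi_{w,\pi}$. By Lemma \ref{exp}, the $n$-th term of $\Exp(u\Psi)$ is then the characteristic of
$$\bigoplus_{\pi\in\Pi}\ \bigotimes_{B\in\pi}\bM_B,$$
where $u$ counts the blocks. The orbits of $\bS_n$ on $\Pi$ are indexed by the partitions $\lambda\vdash n$, and the stabilizers are the groups $\mathbf N_\lambda$. This gives the formula in (iii) as an identity of Laurent series in $q^{-1}$.

By (i), the rational function $\Tau_\bmu(1,q)$ takes integer values at all prime powers, so it is a polynomial. All terms of the formula are non-negative, so no negative power of $q$ occurs in any of them. The term $\lambda=(n)$ shows that $\bM_n^j=0$ for $j<0$. This completes (iii).

For (iv), we have $\ell(\lambda)\le n$, with equality only for $\lambda=(1^n)$. As $\Psi_1=\prod_ip_1(\x_i)$, the module $\bM_{(1^n)}$ is the trivial module, in degree $0$, of the diagonal subgroup $S_n\subset\bS_n$. Frobenius reciprocity gives the Kronecker coefficient.\qed

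\section{Quiver varieties and generic multiplicities}

\subsection{The action on cohomology}

Let $\g=\mathfrak{gl}_n$, and let $T$ be the diagonal torus. We view a $k$-tuple $\sigma$ of diagonal matrices as a function on $I$. Let $\ft^{\rm gen}$ be the set of those $\sigma$ that have distinct entries in each row, sum zero on $I$, and non-zero sum on every proper balanced subset. For such $\sigma$, let $C_i$ be the adjoint orbit of $\sigma_i$ and put
$$\cQ_\sigma=\Big\{(X_i)\in C_1\times\cdots\times C_k:\ \sum_iX_i=0\Big\}\big/\!\!\big/\,\mathrm{PGL}_n .$$
Writing $X_i=g_i\sigma_ig_i^{-1}$ with $g_i\in G/T$ makes these the fibres of a family $\rho:\tilde\cQ\to\ft^{\rm gen}$. The group $\bS_n\times\langle\iota\rangle$ acts on the family by
$$w(g,\sigma)=(gw^{-1},w\sigma w^{-1}),\qquad\iota(g,\sigma)=({}^tg^{-1},-\sigma).$$
We use the same three facts as \cite[\S4]{LRV}, valid over $\C$ and in large characteristic.
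\begin{enumerate}
\item The group $\mathrm{PGL}_n$ acts freely, and $\cQ_\sigma$ is non-singular of dimension $D$, or empty \cite[Theorem 2.2.4]{HLRV1}.
\item The sheaves $R^i\rho_!\overline{\mathbb Q}_\ell$ are constant (\cite[Lemma 48]{Maf}, \cite[Theorem 2.3]{HLRV2}).
\item The cohomology is pure: the eigenvalues of Frobenius on $H^i_c(\cQ_\sigma)$ have absolute value $q^{i/2}$ \cite[\S2.4]{CBVdB}.
\end{enumerate}
The module $H^i=H^i_c(\cQ)$ is by definition the space of global sections of $R^i\rho_!\overline{\mathbb Q}_\ell$. The family and the action are defined over $\mathbb Z$. By generic base change, the module is therefore the same over $\C$ and in large characteristic, as in \cite[Theorem 2.5]{HLRV2}. We work in large characteristic.

\subsection{Proof of Theorem \ref{geom}}

Put $\iota_1=1$ and $\iota_{-1}=\iota$. On $\g$, let $F=F_\ep$ be $F_1$ if $\ep=1$ and $X\mapsto-{}^tF_1(X)$ if $\ep=-1$. It acts on eigenvalues by $\xi\mapsto\ep\xi^q$. With this change, the $G^F$-orbits on $\g^F$ have the description given in \S\ref{chars}, including \eqref{cent}. Define $R_w(\theta)$ on $\g^F$ by \eqref{DL}, for $\theta$ a character of the additive group $\ft_w^F$, where $\ft_w=\mathrm{Lie}\,T_w$. The proof of Proposition \ref{key} used only these two formulas, so the proposition holds on $\g^F$, with the Lie algebras $\ft_\pi$ in place of the tori $\bT_\pi$.

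Fix a non-trivial additive character $\eta$ of $\F_q$. For a regular element $s\in\ft_w^F$ with orbit $C$, put $\theta_s(t)=\eta(\Tr st)$. The theorem of Springer and Kazhdan \cite{Spr,Kaz}, in the form of \cite[Theorem 7.3.3]{L0}, states that
\begin{equation}\label{SK}
\sum_{X\in C^F}\eta(\Tr Xx)=\sgn(w)\,(\ep q)^{\binom n2}R_w(\theta_s)(x)\qquad(x\in\g^F).
\end{equation}

Now let $w\in\bS_n$. Since $\ft^{\rm gen}$ is the complement of finitely many hyperplanes in a vector space, for large $q$ it has a point $\sigma$ fixed by $w\iota_\ep F_1$. This map acts on $\cQ_\sigma$ by $(X_i)\mapsto(F(X_i))$. The character $\prod_i\theta_{\sigma_i}$ is trivial on $\ft_\pi^F$ if and only if $\sigma$ has sum zero on every block of $\pi$. This happens only for $|\pi|=1$, and then $|\ft_\pi^F|=q$. We have $|\mathrm{PGL}_n^F|=|G^F|/(q-\ep)$. Hence orthogonality of additive characters, \eqref{SK} and Proposition \ref{key} give
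\begin{align*}
|\cQ_\sigma^F|&=\frac{q-\ep}{q^{n^2}|G^F|}\sum_{x\in\g^F}\prod_i\sum_{X\in C_i^F}\eta(\Tr Xx)\\
&=(q-\ep)\,q^{1-n^2}\ep^n\sgn(w)\,(\ep q)^{k\binom n2}(\Log\Omega)_w(\ep q)\\
&=\sgn(w)\,(\ep q)^{D/2}\,\Psi_w(\ep q).
\end{align*}
Being an integer for infinitely many $q$, the rational function $q^{D/2}\Psi_w(q)$ is a polynomial. Replace $q$ by $q^m$ and apply the trace formula. For all $m\geq1$ we get
$$\sum_i(-1)^i\Tr\big(w\iota_\ep F_1^m\,|\,H^i\big)=\sgn(w)\,(\ep q^m)^{D/2}\,\Psi_w(\ep q^m).$$

The operator $F_1$ commutes with $\bS_n\times\langle\iota\rangle$, and by purity each of its eigenvalues occurs in only one degree $i$. The sequences $(\alpha^m)_{m\geq1}$, for distinct $\alpha\neq0$, are linearly independent. Taking $w=1$ and $\ep=1$ shows that $H^i=0$ for odd $i$, and that the only eigenvalue on $H^{2i}$ is $q^i$. For general $w$ and $\ep$, comparing the coefficients of the sequences $(q^{im})_{m\ge1}$ then gives the identity of Laurent polynomials
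$$\sum_j\Tr(w\iota_\ep\,|\,\bH^j)\,q^j=\ep^{D/2}\,\Psi_w(\ep q).$$
With $\ep=1$ this says that $\bH^j$ and $\bM^j_n$ have the same character. With $w=1$ it says that the involution $\iota$ has trace $(-1)^{j+D/2}\dim\bH^j$, so it is the stated scalar. Substituting the identity in Corollary \ref{gen} and using \eqref{c} gives the formulas for $V_\bom$ and $V'_\bom$.\qed

\begin{remark}
Sections \ref{alg} and 5 were used here only for the comparison with $\bM_n$. The formulas for $V_\bom$ and $V'_\bom$ depend only on \S\ref{ennola} and this section.
\end{remark}

\section{Example}

Take $k=3$ and $n=2$. The products $\cG_1*\cG_1$ span all the polynomial elements of $\cS_2$. Modulo these, $\cG_2$ is the free $\C[y_1+y_2]$-module on the functions
$$\frac{\beta_1(v_1^1,v_2^1)\,\beta_2(v_1^2,v_2^2)\,\beta_3(v_1^3,v_2^3)}{y_1-y_2},$$
where each $\beta_i$ runs over a basis of the alternating bilinear forms. These have degree $-1$, so $\bM_2=\bM_2^0$ is the sign representation of $\bS_2$. Theorem \ref{main} gives
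$$
\begin{array}{ccc|c|r|ccc}
\mu^1&\mu^2&\mu^3&\Tau_\bmu&d_\bmu/2&V_\bmu&U_\bmu&U'_\bmu\\ \hline
(1^2)&(1^2)&(1^2)&1&0&1&1&1\\
(1^2)&(1^2)&(2)&u&-1&0&1&1\\
(1^2)&(2)&(2)&0&-2&0&0&0\\
(2)&(2)&(2)&u&-3&0&1&1
\end{array}
$$
in agreement with the tables of \cite{LRV}.

\begin{thebibliography}{99}
\small
\bibitem{BG} N. Bergeron and A. Garsia, On certain spaces of harmonic polynomials, \emph{Contemp. Math.} 138 (1992), 51--86.
\bibitem{CBVdB} W. Crawley-Boevey and M. Van den Bergh, Absolutely indecomposable representations and Kac--Moody Lie algebras, \emph{Invent. Math.} 155 (2004), 537--559.
\bibitem{Da} B. Davison, The critical CoHA of a quiver with potential, \emph{Q. J. Math.} 68 (2017), 635--703.
\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.
\bibitem{DM} V. Dotsenko and S. Mozgovoy, DT invariants from vertex algebras, arXiv:2108.10338.
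\bibitem{Ef} A. Efimov, Cohomological Hall algebra of a symmetric quiver, \emph{Compos. Math.} 148 (2012), 1133--1146.
\bibitem{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.
\bibitem{GP} A. Garsia and C. Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, \emph{Adv. Math.} 94 (1992), 82--138.
\bibitem{HLRV1} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties, \emph{Duke Math. J.} 160 (2011), 323--400.
\bibitem{HLRV2} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Positivity for Kac polynomials and DT-invariants of quivers, \emph{Ann. of Math.} 177 (2013), 1147--1168.
\bibitem{HS} R. Hotta and T. A. Springer, A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups, \emph{Invent. Math.} 41 (1977), 113--127.
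\bibitem{JN} S. Jindal and A. Negu\c t, The loop-nilpotent cohomological Hall algebra, arXiv:2607.23544.
\bibitem{Kato} S. Kato, Symmetric functions and Springer representations, arXiv:2011.08374.
\bibitem{Kaw} N. Kawanaka, Generalized Gelfand--Graev representations and Ennola duality, \emph{Adv. Stud. Pure Math.} 6 (1985), 175--206.
\bibitem{Kaz} D. Kazhdan, Proof of Springer's hypothesis, \emph{Israel J. Math.} 28 (1977), 272--286.
\bibitem{KS} M. Kontsevich and Y. Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants, \emph{Commun. Number Theory Phys.} 5 (2011), 231--352.
\bibitem{L0} E. Letellier, \emph{Fourier transforms of invariant functions on finite reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, 2005.
\bibitem{L2} E. Letellier, Tensor products of unipotent characters of general linear groups over finite fields, \emph{Transform. Groups} 18 (2013), 233--262.
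\bibitem{LRV} E. Letellier and F. Rodriguez-Villegas, Ennola duality for decomposition of tensor products, arXiv:2401.09968.
\bibitem{LRV2} E. Letellier and F. Rodriguez-Villegas, Tensor powers of the Steinberg character of $\GL_n(\F_q)$, zonotopal algebras, and quiver varieties, arXiv:2611.31602.
\bibitem{LS} G. Lusztig and B. Srinivasan, The characters of the finite unitary groups, \emph{J. Algebra} 49 (1977), 167--171.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Maf} A. Maffei, A remark on quiver varieties and Weyl groups, \emph{Ann. Sc. Norm. Super. Pisa} (5) 1 (2002), 649--686.
\bibitem{MW} D. Muthiah and A. Weekes, Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras, arXiv:2607.24711.
\bibitem{Nam} G. Nam, Multiplicity of characters of finite reductive groups and Drinfeld doubles, arXiv:2512.01432.
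\bibitem{Spr} T. A. Springer, Trigonometric sums, Green functions of finite groups and representations of Weyl groups, \emph{Invent. Math.} 36 (1976), 173--207.
\bibitem{TV} N. Thiem and C. R. Vinroot, On the characteristic map of finite unitary groups, \emph{Adv. Math.} 210 (2007), 707--732.
\bibitem{Wall} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963), 1--62.
\end{thebibliography}

\end{document}
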